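\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RF}{\mathit{RF}}

\begin{document}

\title{Link homotopy is PSPACE--hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is PSPACE--hard to decide whether two links in the 3-sphere are link homotopic, and whether a link is homotopic to a split link.
Recognizing homotopically trivial links is coNP--complete, and finding a homotopically trivial sublink with $k$ components is $\Sigma_2^p$--complete.
We also construct pairs of link homotopic diagrams with at most $n$ crossings for which every homotopy uses a number of Reidemeister moves that is doubly exponential in $n^{1/3}$.
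\end{abstract}
\maketitle

\section{Overview}

Two links are \emph{link homotopic} if one can be deformed into the other while distinct components stay disjoint.
On diagrams, this relation is generated by Reidemeister moves and by changes of self-crossings, that is, crossings of a component with itself.
Milnor introduced link homotopy in 1954 and classified links with at most three components \cite{Milnor1}.
Levine treated four components \cite{Levine}, and Habegger and Lin found an algorithm that decides whether two given links are link homotopic \cite{HabeggerLin}.
We ask how much work any such algorithm has to do.

To our knowledge, no lower bound for this problem was known.
The closest results concern optimization.
Koenig and Tsvietkova \cite{KT}, and independently de Mesmay, Rieck, Sedgwick and Tancer \cite{MRST}, showed that it is NP--hard to find a $k$-component unlink as a sublink.
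A later proof \cite{CCNS} uses only linking numbers, so it also applies to homotopically trivial sublinks.
De Mesmay, Schaefer and Sedgwick showed that it is NP--hard to decide whether a link is homotopic to one with at most $k$ crossings \cite{MSS}.
Recognition problems, where no number $k$ is given, have looked easier.
Up to isotopy, recognizing split links is in NP \cite{HLP}, and by a recent theorem of Lackenby so is recognizing any fixed link type \cite{Lackenby2}.

Our starting point is the clause gadget of \cite{KT}.
It is a component that spells an iterated commutator in the meridians of other components, and that can be pulled away as soon as one of them is deleted.
Under link homotopy there is a second way to pull such a component away: a commutator also vanishes when it mentions the same meridian twice.
This lets one short word test exponentially many possibilities at once.

In section \ref{sec_unlink} we use this to prove that recognizing homotopically trivial links is coNP--complete.
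In section \ref{sec_sublink} we add the Hopf links of \cite{KT}, and show that the corresponding sublink problem is $\Sigma_2^p$--complete.
For these complexity classes see \cite{AroraBarak}.

In section \ref{sec_pspace} we prove that the link homotopy problem is PSPACE--hard, and that the same holds for deciding whether one link is homotopic to a split link.
A link group has only one relation for each component, which seems too few to simulate a machine.
However, inside a commutator that mentions every meridian, one such relation separates into many.
We store the tape of a Turing machine in the order of the entries of this commutator.

In section \ref{sec_reid} the same links give an unconditional, doubly exponential lower bound for the number of Reidemeister moves in a link homotopy.
The results of the last two sections are the main ones.
We present them last because they rely on the commutator calculus that is set up for the first problem.

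\section{The homotopy unlink problem}
\label{sec_unlink}

All links lie in $S^3$, are oriented, and have labelled components.
The size of a diagram is the number of its crossings plus the number of its components.
All reductions are Karp reductions.
A link is \emph{homotopically trivial} if it is link homotopic to an unlink.

\vspace{0.14in}
\textsc{homotopy unlink}: Given a diagram of a link $L$, is $L$ homotopically trivial?
\vspace{0.14in}

\begin{thm}
\textsc{homotopy unlink} is coNP--complete.
\label{thm_unlink}
\end{thm}

The \emph{Milnor group} $ML$ of a link $L$ is the quotient of $\pi_1(S^3-L)$ by the relations that any two meridians of the same component commute.
Let $A$ be a finite set of \emph{letters}, and $F(A)$ the free group on $A$.
The Milnor group of an unlink with components labelled by $A$ is the \emph{reduced free group} $\RF(A)$.
It is the quotient of $F(A)$ in which the normal closure of each letter is made abelian.

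Let $R(A)$ be the ring of noncommutative integer polynomials in the letters, modulo all monomials that contain a letter twice.
Sending each letter $a$ to $1+a$ defines a homomorphism $E$ from $\RF(A)$ to the units of $R(A)$.
Put $e(g)=E(g)-1$.
We use the following results of Milnor.

\begin{thm}[\cite{Milnor1}]
\label{thm_milnor}
\

(a) A link homotopy from $L$ to $L'$ induces an isomorphism $ML\to ML'$ that takes meridians of each component to meridians of the corresponding component.

(b) Let $K$ be a knot disjoint from $L$. Then $L\cup K$ is link homotopic to the split union of $L$ and an unknot if and only if $K$ represents the identity in $ML$.

(c) The homomorphism $E$ is injective. In particular, $\RF(A)$ is nilpotent.
\end{thm}

We write $[g,h]=g^{-1}h^{-1}gh$ in a group and $\la\xi,\eta\ra=\xi\eta-\eta\xi$ in a ring.
For a word $u=a_1\cdots a_r$ in the letters, put
\[
[g;u]=[\dots[[g,a_1],a_2],\dots,a_r],\qquad
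\la\xi;u\ra=\la\dots\la\la\xi,a_1\ra,a_2\ra,\dots,a_r\ra .
\]
Call an element of $\RF(A)$ \emph{simple} if it lies in the normal closure of a single letter.

\begin{lemma}
\label{lem_bracket}
If $g$ and $h$ lie in the normal closure of the same letter, then $e(gh)=e(g)+e(h)$.
If $g$ and $h$ are simple, then so is $[g,h]$, and $e([g,h])=\la e(g),e(h)\ra$.
\end{lemma}

\begin{proof}
If $g$ lies in the normal closure of $a$, then every monomial of $e(g)$ contains $a$.
This gives the first claim.
Now put $\xi=e(g)$ and $\eta=e(h)$.
Any product in which $\xi$ or $\eta$ occurs twice is zero, so
\[
E([g,h])=(1-\xi)(1-\eta)(1+\xi)(1+\eta)=1+\xi\eta-\eta\xi .
\]
Finally, $[g,h]$ lies in the normal closure of $g$.
\end{proof}

The length of $[g;u]$ is exponential in the length of $u$.
A standard remedy (see, for example, \cite{Demaine}) is the \emph{balanced commutator}, defined by $B(g_1)=g_1$ and
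\[
B(g_1,\dots,g_s)=[B(g_1,\dots,g_{\lceil s/2\rceil}),B(g_{\lceil s/2\rceil+1},\dots,g_s)].
\]
Each $g_i^{\pm1}$ occurs in it at most $2s$ times.

\begin{proof}[Proof of Theorem \ref{thm_unlink}]
We first reduce the complement of \textsc{3--SAT} to \textsc{homotopy unlink}.
The reduction is a group version of the search for a multilinear monomial in a polynomial (compare \cite{Koutis}).
Let $\Psi$ be a formula with $m$ clauses, each with at most three literals.
The set $A$ contains a letter $c_j$ for the $j$th clause, a letter $o$ for each occurrence of a literal, and a letter $d_{\{o,o'\}}$ for each pair of occurrences of complementary literals.

For an occurrence $o$ in the $j$th clause, let $g_o$ be the balanced commutator of $c_j$, $o$, and all the letters $d_{\{o,o'\}}$ that involve $o$.
Let $h_j$ be the product of the elements $g_o$ over the occurrences in the $j$th clause, and put
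\[
w_\Psi=B(h_1,\dots,h_m).
\]
This word has length $O(m^4)$.

The factors of $h_j$ lie in the normal closure of $c_j$.
By Lemma \ref{lem_bracket}, $e(w_\Psi)$ is therefore a sum with one term for each selection $(o_1,\dots,o_m)$ of one occurrence from every clause.
That term is the iterated bracket of $e(g_{o_1}),\dots,e(g_{o_m})$, and so is an iterated bracket of letters.
If two selected literals are complementary, a letter $d_{\{o,o'\}}$ is repeated and the term is zero.
Otherwise the letters are distinct and the term is nonzero, since the monomial that lists them from left to right has coefficient 1.
Different selections involve different sets of letters, so no cancellation occurs.
Hence $w_\Psi\neq1$ in $\RF(A)$ if and only if $\Psi$ is satisfiable.

Draw the crossingless diagram of the unlink labelled by $A$.
As in \cite{KT}, add a component $K$ that passes under the strands named by the successive letters of $w_\Psi$, and over all other strands of the unlink.
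The diagram has polynomial size.
By Theorem \ref{thm_milnor}(b), the resulting link is homotopically trivial if and only if $\Psi$ is unsatisfiable.

It remains to certify that a link $L$ is not homotopically trivial.
Our certificate is a representation, as in \cite{Kuperberg}.
Let $U$ be the group of upper unitriangular integer matrices of size $r+1$, and let $X_i\in U$ have a single nonzero entry off the diagonal, equal to 1, in position $(i,i+1)$.
The certificate consists of a component $K$, a sublink $L'=L_1\cup\dots\cup L_r$ not containing $K$, and a label in $U$ for each arc of the diagram of $L'$.
We require that the Wirtinger relations hold, that some arc of $L_i$ has label $X_i$ for each $i$, and that the word read by $K$ does not evaluate to the identity.
These conditions can be checked in time polynomial in the size of the certificate and the diagram.

The conjugates of $X_i$ in $U$ differ from the identity only in positions $(k,l)$ with $k\le i<l$, and such matrices commute.
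So a certificate defines a representation of $ML'$ that is nontrivial on $K$.
By Theorem \ref{thm_milnor}(b), $L'\cup K$ is not homotopically trivial, and neither is $L$.

Conversely, suppose $L$ is not homotopically trivial, and let $L''\cup K$ be a minimal sublink that is not.
Then $ML''\cong\RF(A)$, with meridians going to conjugates of letters, and $K$ represents some $w\ne1$.
Choose an arc on each component of $L''$.
The corresponding meridians generate $\RF(A)$, because it is nilpotent.
The endomorphism sending the letters to these meridians is thus onto, and it is an automorphism since finitely generated nilpotent groups are Hopfian.
So we may assume that the chosen meridians are the letters.
By Theorem \ref{thm_milnor}(c), some monomial $a_1\cdots a_r$ has a nonzero coefficient in $e(w)$.
Send $a_i$ to $X_i$ and all other letters to the identity.
The upper right entry of the image of $w$ is that coefficient, so this gives a certificate on the sublink labelled by $a_1,\dots,a_r$.

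To bound its size we follow \cite{Milnor2}.
Let the diagram have $c$ crossings.
Each arc generator is a conjugate of the chosen generator of its component by a word of length at most $c$ in the arc generators.
Substitute these expressions into one another $r$ times, and then replace every remaining arc generator by the chosen generator of its component.
Each substitution moves the error caused by this replacement one step down the lower central series, and $U$ has class $r$.
So every label is a product of at most $(2c+1)^r$ matrices $X_i^{\pm1}$.
Its entries are at most $(2c+1)^{r^2}$ in absolute value, and the certificate has polynomial size.
\end{proof}

\section{Homotopically trivial sublinks}
\label{sec_sublink}

For isotopy, the next problem is NP--complete \cite{KT,MRST}.
For link homotopy it lies one level higher in the polynomial hierarchy.

\vspace{0.14in}
\textsc{homotopy unlink as a sublink}: Given a diagram of a link $L$ and an integer $k$, does $L$ have a homotopically trivial sublink with $k$ components?
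\vspace{0.14in}

\begin{thm}
\textsc{homotopy unlink as a sublink} is $\Sigma_2^p$--complete.
\label{thm_sublink}
\end{thm}

\begin{proof}
The problem is in $\Sigma_2^p$ by Theorem \ref{thm_unlink}.
For hardness we use the following $\Sigma_2^p$--complete problem \cite{Stockmeyer,Wrathall}: given a \textsc{3--SAT} formula $\Psi$ with distinguished variables $x_1,\dots,x_n$, is there an assignment of these variables that cannot be extended to a satisfying assignment?
Replace $x_i$ throughout $\Psi$ by a new, undistinguished variable $x_i'$, and add the clauses $x_i\vee\neg x_i'$ and $\neg x_i\vee x_i'$.
This does not change the answer, and now each of the literals $x_i$ and $\neg x_i$ occurs exactly once.

Form the letters $A$ and the word $w_\Psi$ as in section \ref{sec_unlink}.
For each $i$, draw the two components labelled by the occurrences of $x_i$ and $\neg x_i$ as a Hopf link.
Draw the other components as disjoint circles, and add a component $K$ that spells $w_\Psi$.
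Call the result $L$, and put $k=|A|+1-n$.

Linking numbers are link homotopy invariants, so a homotopically trivial sublink omits a component of each Hopf link.
If it has $k$ components, it omits exactly one component of each, and nothing else.
Such choices correspond to assignments of $x_1,\dots,x_n$, where we declare a literal true if its component is kept.
After the deletions, the components other than $K$ form an unlink, and $K$ spells $w_\Psi$ with the omitted letters set to 1.
This removes from $e(w_\Psi)$ exactly the selections that use a false literal $x_i$ or $\neg x_i$.
So the sublink is homotopically trivial if and only if the assignment cannot be extended to one that satisfies $\Psi$.
\end{proof}

\section{Link homotopy and homotopy splitting}
\label{sec_pspace}

We now turn to the problem solved by Habegger and Lin, and to a version of it that concerns a single link.

\vspace{0.14in}
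\textsc{link homotopy}: Given two link diagrams, are the links they represent link homotopic?

\vspace{0.14in}
\textsc{homotopy splitting}: Given a diagram of a link $L$, is $L$ link homotopic to a split link?
\vspace{0.14in}

\begin{thm}
\textsc{link homotopy} and \textsc{homotopy splitting} are both PSPACE--hard.
\label{thm_pspace}
\end{thm}

Simulating a machine by rewriting products of commuting symbols is familiar from the work of Mayr and Meyer \cite{MayrMeyer}, and Kharlampovich encoded configurations of machines by iterated commutators (see \cite{KMS}).
Our task is to obtain the rewriting rules from the group of a link, and to control the unwanted relations that come with them.

\subsection{Pure braids.}

Our links are closures of pure braids.
Label $N$ strands, from left to right, by the letters of an ordered set $A$.
Identify $F(A)$ with the group generated by the Wirtinger meridians at the top.
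For a braid $\beta$, let $\beta(a)$ be the meridian at the bottom in position $a$, written in these generators.
This is Artin's action, and $(\beta\beta')(a)=\beta(\beta'(a))$.
Write $P_N$ for the pure braid group.
We use the following standard facts \cite{Birman}.

\begin{enumerate}
\item[(B1)] A braid $\beta\in P_N$ sends each letter to a conjugate of itself, and fixes the ordered product of all the letters.
The Milnor group of its closure is $\RF(A)$ modulo the relators $a^{-1}\beta(a)$.
\item[(B2)] For $T\subset A$, let $\beta_T$ be obtained by deleting the strands outside $T$.
Setting the letters outside $T$ equal to 1 turns $\beta(a)$ into $\beta_T(a)$ for $a\in T$.
\item[(B3)] We have $P_{N+1}=F(A)\rtimes P_N$, with Artin's action.
Here $w\in F(A)$ is the braid in which the last strand travels along $w$.
The closure of $w\beta$ is the closure of $\beta$ together with a component that represents $w$.
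\item[(B4)] Let $y$ label the last strand of $P_{N+1}$.
Braids in $P_N$ fix $y$.
The braid $w\in F(A)$ sends $y$ to $\lambda^{-1}y\lambda$, where $\lambda$ becomes $w^{\pm1}$ on setting $y=1$.
\end{enumerate}

In the reduced free group, $\lambda^{-1}y\lambda$ depends only on $\lambda$ modulo the normal closure of $y$.
So there the braid in (B4) sends $y$ to $y[y,w^{\pm1}]$.

A pure braid $\alpha$ on a subset $T$ of the strands can be \emph{inserted} in $P_N$ as $\sigma\alpha\sigma^{-1}$, where $\sigma$ slides the strands of $T$ to the left, in front of the other strands.
This adds at most $2|T|N$ crossings, and we still denote the result by $\alpha$.
An overstrand keeps its Wirtinger generator, so $\sigma$ does not change the meridians of the strands in $T$.
This gives one more fact.

\begin{enumerate}
\item[(B5)] Let $\rho$ be a homomorphism defined on $F(A)$.
If $\rho\circ\alpha=\rho$ on $F(T)$ for the original braid $\alpha$, then $\rho\circ\alpha=\rho$ on $F(A)$ for the inserted braid.
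\end{enumerate}

We will need commutators $[v;u]$ that involve every letter.
They are too long to be spelled out, but they have short diagrams if the other strands are allowed to move.

\begin{lemma}
\label{lem_short}
Let $b_1,\dots,b_N$ be the letters of $A$ in any order.
In polynomial time one can construct a braid diagram with $O(N^2)$ crossings that represents an element $w\in F(A)\subset P_{N+1}$ with the following properties.
The word $w$ becomes trivial when any one letter is set to $1$, and $e(w)=\pm\la b_1;b_2\cdots b_N\ra$.
\end{lemma}

\begin{proof}
First take the given order $a_1,\dots,a_N$ of the strands.
Let $t_i\in P_{N+1}$ be the full twist on strands $i$ and $i+1$, and put $w=B(t_1,\dots,t_N)$.
This has $O(N^2)$ crossings.
Deleting any strand kills some $t_i$, and hence kills $w$.
So $w\in F(A)$, and $w$ has the first property.

Artin's action induces an action of $P_N$ on the ring $R(A)$.
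Extend it to a linear action of $P_{N+1}$ by letting $g\in F(A)$ act as left multiplication by $E(g)$.
Then $t_i$ acts as $1+D_i$ plus terms that raise degree by at least two.
The operator $D_N$ is left multiplication by $\pm a_N$.
For $i<N$, the operator $D_i$ is the derivation with
\[
D_i(a_{i+1})=-D_i(a_i)=\pm\la a_i,a_{i+1}\ra
\]
that kills the other letters.
The leading term of a commutator of such operators is the bracket of their leading terms, and $R(A)$ vanishes in degrees above $N$.
So $w$ acts as 1 plus an iterated bracket of $D_1,\dots,D_N$, in this order.

Since $D_i$ and $D_j$ commute for $|i-j|\ge2$, the Jacobi identity shows that the placement of the brackets does not matter.
Thus $w$ acts as $1+\la D_1,\la D_2,\dots,\la D_{N-1},D_N\ra\dots\ra\ra$.
The bracket of a derivation $D$ with left multiplication by $\xi$ is left multiplication by $D\xi$.
Applying $w$ to $1\in R(A)$ therefore gives
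\[
e(w)=\pm D_1D_2\cdots D_{N-1}(a_N)=\pm\la a_1;a_2\cdots a_N\ra .
\]

For another order, conjugate $w$ by a braid on the first $N$ strands, with at most $N^2$ crossings, that sends each $a_i$ to a conjugate of $b_i$.
The first property is preserved.
In $e(w)$, each $a_i$ is replaced by $b_i$ plus terms of higher degree, and these terms contribute nothing.
\end{proof}

\subsection{The link of a Turing machine.}

Fix a deterministic one-tape Turing machine whose head moves at every step.
Suppose it halts on a given input, using $\ell$ cells.
We may assume that if it accepts, it does so by reaching one prescribed halting configuration $s_*$.

Encode the content of each cell, including the state if the head is there, by a fixed number of bits.
A configuration is then a string in $\{0,1\}^n$, with $n=O(\ell)$.
Let $s_0$ be the initial configuration.
A step of the machine changes two adjacent cells.
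We list all possible such changes, at all positions, as \emph{rules} numbered $1,\dots,m-1$, where $m=O(\ell)$.
Each rule replaces one pattern by another on a bounded set of bits.
For arbitrary bit strings, write $s\to s'$ if a rule turns $s$ into $s'$.
Both patterns of a rule encode two cells with exactly one head.
So if $s\to s'$ and one of these strings is a configuration, then so is the other, and $s'$ is the successor of $s$.

The letters, in order, are
\[
A=\{v,\ p_1,q_1,\dots,p_n,q_n,\ y_1,\dots,y_m\},\qquad N=|A|.
\]
For $j<m$, let $S_j$ consist of the letters $p_i$ and $q_i$ for the bits $i$ of the $j$th rule.
Let $S_m=A\setminus\{v,y_m\}$.
For every $j$ put $T_j=S_j\cup\{v,y_j\}$, and note that $y_j$ is the last letter of $T_j$.

An \emph{ordering} is a word that contains each letter other than $v$ exactly once.
Its \emph{bit string} has $i$th bit 0 if $p_i$ precedes $q_i$, and 1 otherwise.
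An ordering is \emph{legal} if each $y_j$ comes after all the letters of $S_j$.
For a bit string $s$, let $u(s)$ be the legal ordering that lists $p_iq_i$ or $q_ip_i$, according to $s$, for $i=1,\dots,n$, and then lists $y_1\cdots y_m$.
In the same way, the two patterns of the $j$th rule give words $u_j$ (before) and $u_j'$ (after) in the letters of $S_j$.

For $j<m$ put
\[
w_j=[v;u_j]\,[v;u_j']^{-2}.
\]
The exponent $-2$, in place of $-1$, is there for the sake of section \ref{sec_reid}.
Write $u(s_*)=u_my_m$, and let $w_m$ be given by Lemma \ref{lem_short}, applied to $A\setminus\{y_m\}$, so that $e(w_m)=\pm\la v;u_m\ra$.
For every $j$, let $\alpha_j$ be the braid on the strands $T_j$ in which $y_j$ travels along $w_j$.
Deleting any one strand of $T_j$ makes $\alpha_j$ trivial.

Call two distinct letters other than $v$ a \emph{linked pair}, unless they are $\{p_i,q_i\}$ for some $i$, or $\{y_j,a\}$ with $a\in S_j$.
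For each linked pair insert a full twist on its two strands, and let $\kappa$ be the product of these twists in any order.
Put
\[
\beta=\alpha_m\alpha_{m-1}\cdots\alpha_1\kappa\in P_N,
\]
and let $L_0$ be the closure of $\beta$.
Finally, let $w$ be given by Lemma \ref{lem_short} with $e(w)=\pm\la v;u(s_0)\ra$, and let $L=L_0\cup K$ be the closure of $w\beta$.
In the Milnor group $ML_0$, the component $K$ represents $[v;u(s_0)]^{\pm1}$.

The braid $\kappa$ has $O(N^3)$ crossings, each $\alpha_j$ with $j<m$ has $O(N)$, and $\alpha_m$ and $w$ have $O(N^2)$.
So the diagram of $L$ has $O(\ell^3)$ crossings, and it can be constructed in polynomial time.

\begin{lemma}
\label{lem_accept}
If the machine accepts, then $K$ is trivial in $ML_0$.
\end{lemma}

\begin{proof}
Let $r_a=a^{-1}\beta(a)\in\RF(A)$.
This element is simple, and it is trivial in $ML_0$.
For $\xi\in R(A)$, write $\xi|_T$ for the result of setting the letters outside $T$ to zero.

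If $T=\{a,b\}$ is a linked pair, then $\beta_T$ is a full twist.
If $T=T_j$, then $\beta_T$ is $\alpha_j$ followed by a braid that does not involve the last strand $y_j$.
So (B2), (B4) and Lemma \ref{lem_bracket} give
\begin{equation}
\label{eq_relators}
e(r_a)|_{\{a,b\}}=\pm\la a,b\ra,\qquad
e(r_{y_j})|_{T_j}=\pm\la e(w_j),y_j\ra .
\end{equation}

Suppose $u'abu''$ is an ordering and $\{a,b\}$ is a linked pair.
The element $g=[\,[[v;u'],r_a]\,;u'']$ is trivial in $ML_0$.
By Lemma \ref{lem_bracket},
\[
e(g)=\la\,\la\la v;u'\ra,e(r_a)\ra\,;u''\ra .
\]
Every letter other than $a$ and $b$ already occurs in $vu'u''$, so only the part $e(r_a)|_{\{a,b\}}$ contributes.
By \eqref{eq_relators} and the Jacobi identity,
\[
e(g)=\pm\big(\la v;u'abu''\ra-\la v;u'bau''\ra\big).
\]
Since $E$ is injective, $g^{\pm1}=[v;u'abu'']\,[v;u'bau'']^{-1}$.
Hence interchanging adjacent letters of a linked pair in an ordering $u$ does not change $[v;u]$ in $ML_0$.

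Two legal orderings with the same bit string disagree only on the order of linked pairs.
So one can be sorted into the other by such interchanges.
Thus, for legal $u$, the class of $[v;u]$ in $ML_0$ depends only on the bit string $s$ of $u$.
Denote it by $c(s)$.

Suppose $s\to s'$ by the $j$th rule.
Let $u''$ be obtained from $u(s)$ by erasing the letters of $T_j$.
Then $u_jy_ju''$ and $u_j'y_ju''$ are legal orderings, with bit strings $s$ and $s'$.
The element $[r_{y_j};u'']$ is trivial in $ML_0$.
Since $u''$ contains every letter outside $T_j$, only $e(r_{y_j})|_{T_j}$ contributes to its expansion, and \eqref{eq_relators} gives
\[
e([r_{y_j};u''])=\pm\big(\la v;u_jy_ju''\ra-2\la v;u_j'y_ju''\ra\big).
\]
Therefore $c(s)=c(s')^2$.
Likewise $T_m=A$ and $e(r_{y_m})=\pm\la v;u(s_*)\ra$, so $c(s_*)=1$.
If the machine accepts in $t$ steps, then $c(s_0)=c(s_*)^{2^t}=1$.
\end{proof}

The second lemma shows that the remaining relations of $ML_0$ do no harm.
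Its part (c) will be used in section \ref{sec_reid}.

\begin{lemma}
\label{lem_rep}
There are a quotient $\rho\colon\RF(A)\to Q$ and a central element $z\in Q$ with the following properties.

(a) We have $\rho\circ\kappa=\rho$, and $\rho\circ\alpha_j=\rho$ for $j<m$.
Also $\rho(\alpha_m(a))=\rho(a)z^{\pm1}$ for $a\in\{v,y_m\}$, and $\rho(\alpha_m(a))=\rho(a)$ for all other letters $a$.

(b) If the machine does not accept, then $z=1$ and $\rho(w)\neq1$.

(c) If the machine accepts in $t$ steps, then $z$ has infinite order and $\rho(w)=z^{\pm2^t}$.
\end{lemma}

\begin{proof}
Let $h$ be the halting configuration reached from $s_0$.
For a bit string $s$, put $\varphi(s)=2^t$ if $s$ is a configuration that leads to $h$ in $t$ steps, and $\varphi(s)=0$ otherwise.
The machine is deterministic and $h$ has no successor, so
\begin{equation}
\label{eq_weights}
\varphi(s)=2\varphi(s')\quad\text{whenever } s\to s'.
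\end{equation}
Define an additive map $\Phi\colon R(A)\to\mathbb Z$ as follows.
If $u$ is a legal ordering with bit string $s$, then $\Phi(vu)=\varphi(s)$.
On all other monomials $\Phi$ is zero.
Let $J$ be the two-sided ideal of all $\xi$ such that $\Phi(\eta\xi\eta')=0$ for all $\eta,\eta'\in R(A)$.
Let $\rho$ be $E$ reduced modulo $J$, let $Q$ be its image, and put $z=\rho([v;u(s_*)])$.

An element $\xi$ of degree $N$ is annihilated on both sides by every letter.
So it is central, and it lies in $J$ if and only if $\Phi(\xi)=0$.
In particular $z$ is central.
The only monomial of $\la v;u\ra$ that begins with $v$ is $vu$, so $\Phi(\la v;u(s)\ra)=\varphi(s)$.
If the machine does not accept, then $\varphi(s_*)=0$ and $\varphi(s_0)\ne0$.
If it accepts in $t$ steps, then $\varphi(s_*)=1$ and $\varphi(s_0)=2^t$.
This proves (b) and (c).

Interchanging adjacent letters of a linked pair $\{a,b\}$ changes neither the legality nor the bit string of an ordering.
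So $\la a,b\ra\in J$, and $\rho(a)$ commutes with $\rho(b)$.
The full twist on these two strands conjugates both letters by their product or its inverse.
Hence (B5) gives $\rho\circ\kappa=\rho$.

Now consider $\alpha_j$ as a braid on $T_j$, and for $a\in T_j$ put
\[
\xi_a=E(\alpha_j(a))-E(a)\in R(T_j).
\]
Call a monomial \emph{forbidden} if it contains $v$ but does not begin with $v$, or if it contains $y_j$ before some letter of $S_j$.
Forbidden monomials lie in $J$.

First let $a\in S_j$.
Deleting any strand makes $\alpha_j$ trivial, so by (B2) every monomial of $\xi_a$ contains all the letters of $T_j$.
By (B1), $\xi_a=\Lambda^{-1}a\Lambda-a$ for some $\Lambda\in R(T_j)$ with constant term 1.
Since $\xi_a$ has top degree in $R(T_j)$, we get
\[
\xi_a=\Lambda\xi_a=a\Lambda-\Lambda a .
\]
So each monomial of $\xi_a$ begins or ends with $a$.
In either case it is forbidden.
Thus $\xi_a\in J$, that is, $\rho(\alpha_j(a))=\rho(a)$.

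Next let $a=y_j$, and suppose $j<m$.
By (B4), $\xi_a=\pm\la e(w_j),y_j\ra$.
Apart from forbidden monomials, this is $\pm(vu_jy_j-2vu_j'y_j)$.
Consider monomials $\eta\,vu_jy_j\,\eta'$ and $\eta\,vu_j'y_j\,\eta'$.
One of them is $v$ followed by a legal ordering if and only if the other is, and then their bit strings satisfy $s\to s'$.
So $\xi_a\in J$ by \eqref{eq_weights}.
For $j=m$, fact (B4) gives $\rho(\alpha_m(y_m))=\rho(y_m)z^{\pm1}$ instead.

Finally, $\alpha_j$ fixes the ordered product of the letters of $T_j$.
Together with the values just found, this shows that $\rho(\alpha_j(v))$ equals $\rho(v)$ for $j<m$, and equals $\rho(v)z^{\mp1}$ for $j=m$.
Fact (B5) completes the proof of (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pspace}]
Every language in PSPACE is decided by a machine as above, with $\ell$ polynomial in the length of the input.
Given an input, construct $L=L_0\cup K$, and let $L^\circ$ be the split union of $L_0$ and an unknot.
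If the machine accepts, then $L$ is link homotopic to $L^\circ$, by Lemma \ref{lem_accept} and Theorem \ref{thm_milnor}(b).

Suppose it does not accept.
By Lemma \ref{lem_rep}, $\rho\circ\beta=\rho$.
So $\rho$ factors through $ML_0$, and $K$ is nontrivial there.
Hence $L$ is not link homotopic to $L^\circ$, which proves the theorem for \textsc{link homotopy}.

We claim that in this case $L$ is not homotopic to any split link $L'\sqcup L''$.
Otherwise, we may assume that the component corresponding to $K$ is in $L'$.
The sublink of $L$ corresponding to $L'$ omits some letter, and $w$ becomes trivial when that letter is set to 1.
By Theorem \ref{thm_milnor}(b), a link homotopy of $L'$ splits this component off.
This homotopy can be performed in a ball disjoint from $L''$, and so $L$ is link homotopic to $L^\circ$, a contradiction.
This proves the theorem for \textsc{homotopy splitting}.
\end{proof}

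The classifications in \cite{Milnor1,Levine} are given by explicit lists of invariants.
Theorem \ref{thm_pspace} limits how far such lists can be extended, even if they are allowed to be exponentially long.

\begin{corr}
Suppose that $\mathrm{NP}\ne\mathrm{PSPACE}$.
Then there is no function $I(D,x)$ of a diagram $D$ and a string $x$, computable in polynomial time, with both of the following properties.
For each $x$, the function $I(\cdot,x)$ is a link homotopy invariant.
Any two diagrams that are not link homotopic are distinguished by $I(\cdot,x)$ for some $x$ of length polynomial in their sizes.
\end{corr}

\begin{proof}
Such a function would put \textsc{link homotopy} in coNP.
Then PSPACE would equal coNP, and hence also NP, since PSPACE is closed under complement.
\end{proof}

We do not prove an upper bound that matches Theorem \ref{thm_pspace}.

\begin{question}
Is \textsc{link homotopy} in PSPACE?
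\end{question}

\section{Bound for Reidemeister moves in a link homotopy}
\label{sec_reid}

For isotopy, Lackenby showed that a diagram of a split link can be disconnected by polynomially many Reidemeister moves \cite{Lackenby1}.
He later obtained a polynomial bound for each fixed link type \cite{Lackenby2}.
In the other direction, Hass and Nowik found diagrams of the unknot that need quadratically many moves \cite{HassNowik}.
Once changes of self-crossings are allowed, the number of moves can be far larger.

\begin{thm}
\label{thm_reid}
There is a constant $\varepsilon>0$ such that the following holds for all sufficiently large $n$.
There are link homotopic diagrams $D$ and $D^\circ$, with at most $n$ crossings each and with $D^\circ$ disconnected, such that every sequence of Reidemeister moves and changes of self-crossings from $D$ to $D^\circ$ contains at least
\[
2^{2^{\varepsilon n^{1/3}}}
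\]
Reidemeister moves.
\end{thm}

The proof adapts to diagrams the use of central extensions to bound Dehn functions from below \cite{BMS}.

\begin{proof}
Take a machine that, on a tape of $\ell$ cells with marked ends, counts in binary through all $2^{\ell-2}$ values of the inner cells and then accepts.
It runs for $t\ge2^{\ell-2}$ steps.
Let $D$ be the diagram of $L=L_0\cup K$ constructed in section \ref{sec_pspace}.
Let $D^\circ$ be the diagram of $L_0$ together with a disjoint circle labelled $K$.
Both diagrams have $O(\ell^3)$ crossings, and they are link homotopic by Lemma \ref{lem_accept}.
It suffices to show that every sequence from $D$ to $D^\circ$ contains at least $2^t/4$ Reidemeister moves.

Take $\rho$, $Q$ and $z$ from Lemma \ref{lem_rep}.
A \emph{marked labelling} of a diagram in the sequence consists of two marked points on $L_0$, away from all crossings, and labels in $Q$ for the arcs of $L_0$.
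Here arcs end at the marked points and at the undercrossings of $L_0$ with itself.
We require three things.
The Wirtinger relation holds at each crossing of $L_0$ with itself.
At a marked point the label is multiplied by $z^{\pm1}$.
The labels on the component $a$ lie in the subgroup generated by $z$ and the conjugates of $\rho(a)$.
This subgroup is abelian, because $z$ is central and $Q$ is a quotient of $\RF(A)$.

The \emph{value} of a marked labelling is the product of the labels of the arcs of $L_0$ that $K$ passes under, taken in order and with the signs of the crossings.
It is defined up to conjugation, so it is well defined whenever it is a power of $z$.

The diagram $D$ is the closure of $w\alpha_m\alpha_{m-1}\cdots\alpha_1\kappa$.
Label the top of the strand $a$ by $\rho(a)$, and propagate the labels downwards.
They return unchanged after $w$, since this braid is trivial once $K$ is deleted.
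By Lemma \ref{lem_rep}(a), the braid $\alpha_m$ multiplies the labels of $v$ and $y_m$ by $z^{\pm1}$ and preserves the others.
Put marked points on these two strands, just below $\alpha_m$, to restore their labels.
The remaining factors preserve all labels, so we obtain a marked labelling of $D$.
Its value is $\rho(w)=z^{\pm2^t}$.

We now carry the labelling along the sequence.
At a self-crossing of a component of $L_0$ the labels commute, so the two under-arcs have the same label.
Changing the crossing therefore preserves the labelling and its value.
The same is clearly true for a self-crossing of $K$.
Next, consider a Reidemeister move in a disk that contains no marked point.
By the usual local check for Wirtinger presentations, the labelling can be changed inside the disk only, and its value is preserved.

Lastly, a marked point can be slid past a crossing.
This multiplies the label of a short piece of $L_0$ by $z^{\pm1}$.
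Since $z$ is central, all Wirtinger relations continue to hold.
The value is multiplied by $z^{\pm1}$ if $K$ passes under $L_0$ at that crossing, and is unchanged otherwise.

Before each Reidemeister move, slide the marked points out of the disk in which the move takes place.
Each of the two points passes at most two crossings.
So the value is always a power of $z$, and its exponent changes by at most 4 for each Reidemeister move.
In $D^\circ$ the component $K$ has no crossings, so the value is 1.
Since $z$ has infinite order, the sequence contains at least $2^t/4$ Reidemeister moves.
\end{proof}

\begin{rem}
The links in Theorem \ref{thm_reid} are not homotopically trivial.
For homotopically trivial links, Theorem \ref{thm_unlink} gives a conditional statement: unless $\mathrm{NP}=\mathrm{coNP}$, no polynomial in the size of a diagram bounds the number of Reidemeister moves and changes of self-crossings needed to remove all its crossings.
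Indeed, such a sequence would be a certificate for \textsc{homotopy unlink}.
\end{rem}

\begin{question}
Can any two link homotopic diagrams of size at most $n$ be connected by $2^{2^{n^{O(1)}}}$ Reidemeister moves and changes of self-crossings?
\end{question}

\end{document}
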